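# Néel Order in the Coupled-Ladder Model of LaCuO₂.₅ without Mean-Field Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The antiferromagnetism of the ladder compound LaCuO₂.₅ has been attributed to an interladder exchange $J'\simeq J/4$. The evidence comes from bond-operator mean-field theory and from simulations, and we ask how much of it can be replaced by proof. For the bond-operator Hamiltonian on which the mean-field theory is built, we keep the local constraint exactly and prove Néel order for $1/5\le J'/J\le1$, both in the ground state and at low temperatures. At $J'=J/4$ the ground-state moment is at least 0.14 and the Néel temperature at least $0.011J$. For the complete $S=\frac12$ Heisenberg Hamiltonian we prove ground-state order at $J'=J$. This requires an infrared bound that tolerates boundary errors, which we derive from a weak measurement followed by feedback. All estimates can be checked by hand. Order in the complete Hamiltonian at $J'=J/4$ remains unproved.

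PACS numbers: 75.10.Jm, 75.30.Kz, 75.50.Ee

## I. Introduction

A two-leg ladder of $S=\frac12$ spins has a singlet ground state and a gap to spin excitations [1]. When ladders are joined by unfrustrated bonds, singlet formation competes with antiferromagnetic order. The outcome depends on the ratio $\lambda'=J'/J$ of interladder to intraladder exchange.

LaCuO₂.₅ appears to lie near the point where the two tendencies balance. Its susceptibility resembles that of a gapped system [2], yet NMR detects order below about 110 K [3]. Normand and Rice [4] estimated $\lambda'\simeq0.25$ from the bandstructure. Using bond operators [5], they found that the gap closes at $\lambda'=0.121$ and concluded that the material is ordered. Their calculation involves two separate approximations. Terms with three and four triplet operators are dropped, and the remaining Hamiltonian is treated in mean-field theory, with the singlets condensed and the local constraint obeyed only on average.

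Troyer, Zhitomirsky and Ueda [6] later obtained $0.11<\lambda'_c<0.12$ by quantum Monte Carlo simulation of the complete model. For other dimer systems the constraint has been treated by diagram summation and by $1/d$ expansion [7]. None of these methods proves that an ordered phase exists.

Such proofs originate with Dyson, Lieb and Simon [8], and with Kennedy, Lieb and Shastry [9], who established order for $S=\frac12$ on the cubic lattice and on coupled square planes. The honeycomb lattice was treated for $S\ge\frac32$ in Ref. [10]. Recently Chadha *et al.* [11] settled the $S=\frac12$ square lattice by a computer-assisted argument. Mishra and Senthilkumar [12] have treated cubic lattices whose couplings lie within an unspecified small distance of uniformity. These results do not apply to the lattice of LaCuO₂.₅, and we know of no earlier proof of order for it.

Here we remove the second approximation of Ref. [4] entirely, over a range of $\lambda'$ that contains the value estimated for the material. We remove both approximations at $\lambda'=1$. Our bounds do not sharpen the numerical estimate of Ref. [6], but they involve neither a decoupling nor an extrapolation.

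The paper is organized as follows. Section II defines the two Hamiltonians and states the results. In section III we derive an inequality that replaces the mean-field equations, and in section IV we evaluate it. Section V treats the complete Heisenberg model, and section VI gives our conclusions.

## II. Spin Hamiltonian and Bond-Operator Form

We set $J=1$ on both rungs and legs. The rungs $j$ form a periodic cubic lattice of even side, with $e_3$ along the ladders and $e_1,e_2$ pointing to neighboring ladders. The model of Ref. [4] is

$$
H=\sum_j\Big[\mathbf S_{l,j}\cdot\mathbf S_{r,j}+\sum_{m=l,r}\mathbf S_{m,j}\cdot\mathbf S_{m,j+e_3}+\lambda'\sum_{i=1,2}\mathbf S_{r,j}\cdot\mathbf S_{l,j+e_i}\Big].\tag{1}
$$

Let $\mathbf n=\frac12(\mathbf S_l-\mathbf S_r)$ and $\boldsymbol\ell=\frac12(\mathbf S_l+\mathbf S_r)$. In terms of the singlet and triplet states of a rung,

$$
n^\alpha=\tfrac12\big(|s\rangle\langle t_\alpha|+|t_\alpha\rangle\langle s|\big),
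$$

while $\boldsymbol\ell$ acts only among the triplets. A pair of leg bonds is $2(\mathbf n\cdot\mathbf n'+\boldsymbol\ell\cdot\boldsymbol\ell')$, and an interladder bond is $\lambda'(\boldsymbol\ell-\mathbf n)\cdot(\boldsymbol\ell'+\mathbf n')$.

The parts of these bonds that contain $\boldsymbol\ell$ are the terms dropped in Ref. [4]. Omitting them, and exchanging the labels $l$ and $r$ in every second layer along $e_3$, leaves

$$
H_b=\sum_j\Big[\mathbf S_{l,j}\cdot\mathbf S_{r,j}-\sum_{i=1}^3K_i\,\mathbf n_j\cdot\mathbf n_{j+e_i}\Big],\qquad K_1=K_2=\lambda',\quad K_3=2.\tag{2}
$$

This is the operator $H_0+H_1+H_2$ of Ref. [4], acting on the four physical states of each rung, so the constraint holds exactly.

For $N$ rungs, the squared staggered moment per spin is

$$
M^2=\liminf_{N\to\infty}N^{-2}\Big\langle\Big(\sum_j\mathbf n_j\Big)^2\Big\rangle .
$$

The average is thermal, or is taken in the ground state if $T=0$.

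**Theorem 1.** *There is a $T_0>0$ such that $H_b$ has $M^2>0$ for all $\frac15\le\lambda'\le1$ and $0\le T\le T_0$. At $\lambda'=\frac14$,*

$$
M^2\ge0.0198-1.7\,T.\tag{3}
$$

**Theorem 2.** *Let $\lambda'=1$, and let $\omega$ be any infinite-volume limit of the ground states of the complete Hamiltonian (1). Let $\eta_x=\pm1$ be the sublattice sign of site $x$. Then, along growing boxes $\mathcal B$,*

$$
m^2\equiv\lim_{\mathcal B}|\mathcal B|^{-2}\,\omega\Big(\Big(\sum_{x\in\mathcal B}\eta_x\mathbf S_x\Big)^2\Big)\ge0.0147.\tag{4}
$$

## III. Exact Inequality for the Ordered Moment

We follow the strategy of Refs. [8,9], in which an upper bound on the fluctuations is confronted with a sum rule. The freedom to choose the weight in that sum rule is also used in Ref. [11]. Define

$$
\kappa=\sum_iK_i=2(1+\lambda'),\qquad \gamma_k=\frac1\kappa\sum_iK_i\cos k_i,
$$

and the local correlations

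$$
\rho=-\langle\mathbf S_l\cdot\mathbf S_r\rangle,\qquad u=\frac1\kappa\sum_iK_i\langle\mathbf n_j\cdot\mathbf n_{j+e_i}\rangle,\qquad v_i=-\langle\boldsymbol\ell_j\cdot\boldsymbol\ell_{j+e_i}\rangle .
$$

The triplet density is $\frac34-\rho$, and $\langle\mathbf n^2\rangle=\frac38+\frac12\rho$.

### A. Local correlations

The couplings in $H_b$ are ferromagnetic among the $l$ spins and among the $r$ spins, and antiferromagnetic between the two sets. After the $r$ spins are rotated by $\pi$ about $z$, the matrix $e^{-H_b/T}$ has no negative entries. This is the Marshall sign rule [13], and together with spin isotropy it gives

$$
0\le\rho\le\tfrac34,\qquad u\ge0.\tag{5}
$$

Next we bound $v_i$ by the cluster argument of Anderson [14]. The total spin $\mathbf L_j=2\boldsymbol\ell_j$ vanishes on a singlet and has magnitude 1 on a triplet. The sum $\mathbf L_{j+e_i}+\mathbf L_{j-e_i}$ has magnitude at most 2. Their scalar product is therefore at least $-3$ times the triplet projector on rung $j$, and so

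$$
v_i\le\tfrac38\left(\tfrac34-\rho\right).\tag{6}
$$

The energy per rung is $-(\rho+\kappa u)$. To bound it, pair adjacent rungs along each ladder and put every pair in the state

$$
15|ss\rangle+8\big(|t_zs\rangle+|st_z\rangle\big)+6|t_zt_z\rangle+3\big(|t_xt_x\rangle+|t_yt_y\rangle\big),
$$

whose squared norm is 407. A pair then contains $236/407$ triplets on average, and has $\langle\mathbf n\cdot\mathbf n'\rangle=122/407$ and $\langle n^z\rangle=168/407$. The trial energy per rung is

$$
-\Big[\tfrac34+\tfrac4{407}+(\kappa-1)\big(\tfrac{168}{407}\big)^2\Big].
$$

The free energy lies below this value, and the entropy per rung is at most $\ln4$. Hence

$$
u\ge0.1703+\frac{0.589-\rho-T\ln4}{\kappa}.\tag{7}
$$

### B. Fluctuations

Let $n_k=N^{-1/2}\sum_je^{ik\cdot j}n_j^z$. We write $g_k=\langle n_kn_{-k}\rangle$ for its structure factor, $\chi_k$ for its static susceptibility, and $c_k=\langle[n_{-k},[H_b,n_k]]\rangle$.

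In the singlet-triplet basis, the rung term and all three $n^\alpha$ are real symmetric matrices. Moreover, $H_b$ is a sum of real single-rung terms and of squares $\frac12K_i(n_j^\alpha-n_{j+e_i}^\alpha)^2$. For such a Hamiltonian on an even torus, Gaussian domination [8] states that the partition function cannot increase when the differences inside the squares are shifted by real numbers. To second order in the shift this gives

$$
\chi_k\le\frac1{2\kappa(1-\gamma_k)},\qquad k\ne0.\tag{8}
$$

The commutators $[n^z,n^x]=\frac i2\ell^y$, $[n^z,n^y]=-\frac i2\ell^x$, $[n^z,\ell^x]=\frac i2n^y$ and $[n^z,\ell^y]=-\frac i2n^x$, with spin isotropy, yield

$$
c_k=\tfrac13\Big(2\rho+\kappa u+\sum_iK_iv_i\cos k_i\Big).\tag{9}
$$

In the spectral representation, $g_k$, $\chi_k$ and $c_k$ are the integrals of $1$, $(2/\Omega)\tanh z$ and $2\Omega\tanh z$ against one positive measure on frequencies $\Omega\ge0$, where $z=\Omega/2T$. The inequality $1\le(1+1/z)\tanh z$ and the Cauchy–Schwarz inequality then give

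$$
g_k\le\tfrac12\sqrt{\chi_kc_k}+T\chi_k.\tag{10}
$$

### C. Sum rule

For any $a\ge1$ the weight $a+\gamma_k$ is nonnegative, and

$$
a\left(\tfrac38+\tfrac12\rho\right)+u=\frac3N\sum_k(a+\gamma_k)g_k.\tag{11}
$$

We take $N\to\infty$ along a subsequence that realizes $M^2$ and on which the local correlations converge. The term $k=0$ becomes $(a+1)M^2$. The other terms are bounded by Eqs. (8)–(10), and these bounds converge to integrals because $1/(1-\gamma_k)$ is integrable in three dimensions.

Denote Brillouin-zone averages by an overbar, and let

$$
f_k=\frac{a+\gamma_k}{\sqrt{1-\gamma_k}},\qquad I_a=\overline f,\qquad W_a=\overline{\left[\frac{a+\gamma}{2\kappa(1-\gamma)}\right]}.
$$

By Cauchy–Schwarz, the terms $k\neq0$ contribute at most

$$
\tfrac32\big(I_a\,\overline{fc}/2\kappa\big)^{1/2}+3TW_a.
$$

The function $f$ is a power series in $\gamma$ with nonnegative coefficients. Hence $\overline{f\cos k_i}\ge0$, and we may insert Eq. (6) into $\overline{fc}$. The result involves $\overline{f\gamma}$, for which a second use of Cauchy–Schwarz gives

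$$
\overline{f\gamma}=I_a-\overline{(a+\gamma)\sqrt{1-\gamma}}\le I_a-a^2/I_a .
$$

The terms $k\ne0$ therefore contribute at most $\sqrt{3Y/8}+3TW_a$, where

$$
Y=I_a^2\left(u+\frac{2\rho}\kappa\right)+\frac38\left(I_a^2-a^2\right)\left(\frac34-\rho\right).\tag{12}
$$

Since $\sqrt{3Y/8}\le\tau Y+3/(32\tau)$ for every $\tau>0$, we obtain

$$
(a+1)M^2\ge a\left(\tfrac38+\tfrac12\rho\right)+u-\tau Y-\frac3{32\tau}-3TW_a.\tag{13}
$$

By Eq. (5), $I_a$ may be replaced here by any upper bound.

## IV. Ordered Regime of the Bond-Operator Hamiltonian

### A. Lattice integrals

The function $f=(a+1)(1-\gamma)^{-1/2}-(1-\gamma)^{1/2}$ is convex in $\gamma$. Thus $I_a$ is a convex, symmetric function of the three weights $K_i/\kappa$, with its minimum where they are equal. It follows that $I_a$ is nonincreasing for $\lambda'\le2$, so it is enough to bound it at $\lambda'=\frac15$ and $\frac14$.

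Write

$$
\kappa(1-\gamma)=4\sin^2(k_3/2)+\mu,\qquad \mu=\lambda'(2-\cos k_1-\cos k_2)\le1 .
$$

Let $F(\mu)$ and $D(\mu)$ be the $k_3$-averages of this quantity raised to the powers $-\frac12$ and $+\frac12$. Then

$$
I_a=\sqrt\kappa\,\big[(a+1)\overline F-\overline D/\kappa\big].
$$

The function $F=\mu^{-1/2}\,{}_2F_1(\frac12,\frac12;1;-4/\mu)$ has the expansion [15]

$$
\pi F=\sum_{n\ge0}\binom{2n}n^2\left(-\frac\mu{64}\right)^n\Big(\Lambda-\sum_{q=1}^n\frac1{q(2q-1)}\Big),\qquad\Lambda=\ln\frac8{\sqrt\mu}.
$$

For $\mu\le1$ the terms alternate in sign and decrease. Three terms bound $F$ from above, and two bound it from below. We integrate the lower bound using $D'=F/2$ and $D(0)=4/\pi$. This gives

$$
\pi F\le\Lambda-\frac\mu{16}(\Lambda-1)+\frac{9\mu^2}{1024}\Big(\Lambda-\frac76\Big),\qquad
2\pi D\ge8+\mu\Big(\Lambda+\frac12\Big)-\frac{\mu^2}{32}\Big(\Lambda-\frac34\Big).
$$

Both $\mu(\Lambda-\frac76)$ and $\mu(\Lambda-\frac34)$ increase on $(0,1]$. Replacing them by their values at $\mu=1$ in the last terms, we find

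$$
\pi F\le\Lambda-\frac{\mu\Lambda}{16}+0.0706\,\mu,\qquad 2\pi D\ge8+\mu\Lambda+0.458\,\mu.\tag{14}
$$

The transverse averages are

$$
\overline\mu=2\lambda',\qquad\overline{\mu^2}=5\lambda'^2,\qquad\overline{\ln\mu}=\ln(\lambda'/2)+4G/\pi,
$$

where $G$ is Catalan's constant and $4G/\pi=1.16624\ldots$ [16]. Jensen's inequality gives $\overline{\mu\ln\mu}\le2\lambda'\ln(5\lambda'/2)$. The resulting bounds are:

| $\lambda'$ | $\overline\Lambda\le$ | $\overline{\mu\Lambda}\ge$ | $\overline F\le$ | $\overline D\ge$ | $I_1^2\le$ | $I_2^2\le$ |
|---|---|---|---|---|---|---|
| 1/4 | 2.5361 | 1.1572 | 0.7955 | 1.4938 | 2.5 | not needed |
| 1/5 | 2.6477 | 0.9704 | 0.8325 | 1.4568 | 2.687 | 8.58 |

### B. Proof of Theorem 1

We first set $T=0$.

*The range $\frac14\le\lambda'\le1$.* Here $\frac52\le\kappa\le4$. With $a=1$, $\tau=\frac14$ and $I_1^2\le\frac52$, Eq. (13) reads

$$
2M^2\ge\tfrac38u+\Big(\tfrac{41}{64}-\frac5{4\kappa}\Big)\rho-\tfrac{27}{256}.\tag{15}
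$$

After Eq. (7) is inserted the bound is linear in $\rho$, so only the endpoints matter. It is at least $0.2208/\kappa-0.0417$ at $\rho=0$, and at least $0.4388-0.9979/\kappa$ at $\rho=\frac34$. Both exceed $0.013$ throughout the range. At $\kappa=\frac52$ both exceed $0.0396$.

*The range $\frac15\le\lambda'\le\frac14$.* Here $\frac{12}5\le\kappa\le\frac52$, and we distinguish two cases.

If $\rho\le0.56$, take $a=1$ and $\tau=0.23$. Then

$$
2M^2\ge0.3819\,u+\Big(0.6455-\frac{1.2361}\kappa\Big)\rho-0.1418.
$$

With Eq. (7), this is at least $0.2249/\kappa-0.0768$ at $\rho=0$, and at least $0.2847-0.6812/\kappa$ at $\rho=0.56$. Both exceed $0.0008$.

If $\rho\ge0.56$, take $a=2$ and $\tau=1/8.58$. Now $u$ cancels from Eq. (13), leaving

$$
3M^2\ge0.3668\,\rho-0.2046>0.0008.
$$

*Positive temperature.* Temperature enters Eqs. (7) and (13) linearly, with coefficients that are bounded for $\frac15\le\lambda'\le1$. The positive margins above therefore persist up to some $T_0>0$.

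For an explicit value, note that the $k_3$-average of $1/[\kappa(1-\gamma)]$ is $[\mu(\mu+4)]^{-1/2}\le1/(2\sqrt\mu)$. Also $\mu\ge2\lambda'(k_1^2+k_2^2)/\pi^2$. Integrating over $k_1$ and $k_2$ gives

$$
W_1\le\frac{\ln(1+\sqrt2)}{\sqrt{2\lambda'}}-\frac1{2\kappa},
$$

which is below $1.047$ at $\lambda'=\frac14$. The total thermal correction to Eq. (15) is then at most $(3W_1+0.15\ln4)T<3.4\,T$. This proves Eq. (3) and completes the proof of Theorem 1. ∎

## V. Néel Order in the Complete Heisenberg Model

At $\lambda'=1$, Eq. (1) is the uniform antiferromagnet on a stack of honeycomb layers, with coordination number five. In this section $N$ counts spins and $\sigma_x=\eta_xS_x^z$.

The ground state on each torus is a unique singlet, and the bond energies $\epsilon_b=-\langle\mathbf S_x\cdot\mathbf S_y\rangle$ are nonnegative [13]. Their mean $\epsilon$ is at least $\frac14$, by comparison with the Néel state.

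Every bond is now bisected by a mirror plane. However, a torus that is cut in two by the mirrors of one honeycomb direction is not symmetric under those of the other two directions. We therefore combine the reflections only in the thermodynamic limit, as Frank and Lieb [17] did for lattice distortions in graphene.

### A. Gaussian domination up to boundary terms

For real numbers $h_b$ on oriented bonds $b=(x,y)$, let $E(h)$ be the ground-state energy of

$$
H(h)=H+\sum_b\big[h_b(\sigma_x-\sigma_y)+\tfrac12h_b^2\big].
$$

We claim that

$$
\min_hE(h)\ge E(0)-o(N).\tag{16}
$$

Divide the bonds into four classes: the three honeycomb directions and the legs. Give class $i$ a penalty $\theta_i\ge0$, and define

$$
\mathcal E(\theta)=\min_h\Big[E(h)+\sum_b\theta_bh_b^2\Big].
$$

Minimizing over $h$ in a fixed state shows that $|h_b|\le1$ at the minimum. Removing a bond thus changes $\mathcal E$ by a bounded amount, and $\mathcal E$ is additive over disconnected pieces. By cutting the system into large boxes, we see that $\mathcal E/N$ has a limit that is independent of the shape of the torus.

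Fix a class $i$, and let the other three penalties equal some $t>0$. Choose a torus whose periods are parallel and perpendicular to the bonds of class $i$. Each such bond is bisected by a reflection that cuts the torus into two halves and cuts only bonds of that class.

The reflection inequality of Refs. [8,9] states that

$$
E(h)\ge\tfrac12\big[E(h^+)+E(h^-)\big].
$$

Here $h^\pm$ agrees with $h$ on one half, is its mirror image on the other half, and vanishes on the cut bonds. The penalty of $h$ exceeds the mean penalty of $h^\pm$ by $\theta_i\sum_{\rm cut}h_b^2$. When $\theta_i>0$, a minimizer must therefore vanish on all of class $i$. Hence $\lim\mathcal E/N$ takes the same value at $\theta_i=t/2$ as at $\theta_i=t$.

Return now to the original torus, and let $h$ be a minimizer with all four penalties equal to $t$. Using it as a trial field for $\theta_i=t/2$ shows that $\sum_{b\in i}h_b^2=o(N)$. This holds for each class, so $\sum_b|h_b|=o(N)$ and $\mathcal E(t,t,t,t)\ge E(0)-o(N)$.

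Finally, $\min_hE(h)\ge\mathcal E(t,t,t,t)-\frac52tN$. Letting $t\to0$ proves Eq. (16).

### B. Infrared bound

Because of its error term, Eq. (16) cannot be differentiated at $h=0$. Instead we test it on states that differ from the ground state by a small extensive energy. Spin measurements are used for a related purpose in Ref. [12].

Let $\Gamma$ be one fifth of the adjacency matrix, let $\mathcal L=5(1-\Gamma)$, and let $g_{xy}=\langle\sigma_x\sigma_y\rangle$. The choice $h_b=\phi_y-\phi_x$ in Eq. (16) gives the operator inequality

$$
H-\phi^{\sf T}\mathcal L\sigma+\tfrac12\phi^{\sf T}\mathcal L\phi\ge E(0)-o(N),\tag{17}
$$

uniformly in the real vector $\phi$.

Take a positive definite matrix $A$, and apply to the ground state the operators

$$
R_\xi\propto\exp\big[-\tfrac14(\xi-\sigma)^{\sf T}A(\xi-\sigma)\big],\qquad\int R_\xi^2\,d\xi=1.
$$

These describe a measurement whose outcome $\xi$ is $\sigma$ plus Gaussian noise of covariance $A^{-1}$. We use Eq. (17) in the resulting state with $\phi=B\xi$, and average over $\xi$. Both $A$ and $B$ will be functions of $\Gamma$.

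The average leaves the diagonal part of $H$ unchanged. A spin-flip term changes $\sigma_x$ and $\sigma_y$ by the same amount $\pm1$, so it is multiplied by $\exp[-(A_{xx}+A_{yy}+2A_{xy})/8]$. Its ground-state expectation is $-\frac23\epsilon_b$. Using $1-e^{-z}\le z$, we obtain

$$
{\rm tr}(B\mathcal Lg)\le\frac1{12}\sum_b\epsilon_b(A_{xx}+A_{yy}+2A_{xy})+\frac12{\rm tr}\big[B^2\mathcal L(A^{-1}+g)\big]+o(N).\tag{18}
$$

Define a positive measure $\nu$ on $[-1,1]$ by

$$
\int\Phi\,d\nu=\lim N^{-1}{\rm tr}[\Phi(\Gamma)g]
$$

for continuous $\Phi$, the limit being taken along the sequence that defines $\omega$. The value $\gamma=1$ occurs in the spectrum of $\Gamma$ only for the uniform mode. Hence $\nu(\{1\})=m^2/3$.

Let $\varphi(\gamma)=(1+\gamma)^2/\sqrt{1-\gamma^2}$. Let $\zeta$ be a continuous cutoff, with $0\le\zeta\le1$, that vanishes near $\gamma=1$. For positive $r$, $r'$ and $\delta$, choose

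$$
A=\delta\,\big[r\,\zeta(\Gamma)\varphi(\Gamma)+r'\big],\qquad B=\delta\,\frac{\zeta(\Gamma)(1+\Gamma)^2}{5(1-\Gamma)}.
$$

Divide Eq. (18) by $\delta N$ and let $N\to\infty$. Then let $\delta\to0$, which removes the term $B^2\mathcal Lg$. Finally let $r'\to0$, and let $\zeta$ increase to 1 on $[-1,1)$. The last limit is justified by dominated convergence, since the integrals computed below are finite. We find

$$
\int_{\gamma<1}(1+\gamma)^2d\nu\le\frac{5\epsilon}{12}\,rP+\frac Q{10r},
$$

where, on the infinite lattice,

$$
P=\varphi(\Gamma)_{xx}+\max_{y\sim x}\varphi(\Gamma)_{xy},\qquad Q=\big[(1+\Gamma)\varphi(\Gamma)\big]_{xx}.
$$

Optimizing over $r$ gives the infrared bound

$$
\int_{\gamma<1}(1+\gamma)^2d\nu\le\sqrt{\epsilon PQ/6}.\tag{19}
$$

### C. Lattice integrals

The spectrum of $\Gamma$ is $\gamma=(2\cos k+3w)/5$. Here $k$ is uniform, and $w$ is distributed, symmetrically about zero, as the spectrum of the simple random walk on the honeycomb lattice. An overbar now denotes the average over $k$ and $w$. Set

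$$
C_1=\overline{\left[\frac1{\sqrt{1-\gamma^2}}\right]},\quad C_2=\overline{\left[\frac{\gamma^2}{\sqrt{1-\gamma^2}}\right]},\quad C_z=\overline{\left[\frac{2\gamma\cos k}{\sqrt{1-\gamma^2}}\right]},\quad C_h=\overline{\left[\frac{2\gamma w}{\sqrt{1-\gamma^2}}\right]}.
$$

Then $P=C_1+C_2+\max(C_z,C_h)$ and $Q=C_1+3C_2$.

The moments $p_n=\overline{w^{2n}}$ have $p_0=1$ and $p_1=\frac13$, and obey the recurrence [18]

$$
9(n+1)^2p_{n+1}=(10n^2+10n+3)p_n-n^2p_{n-1}.
$$

Suppose that $(2n+1)p_n\le(2n-1)p_{n-1}$, as is true for $n=1$. Then $n^2p_{n-1}\ge(n^2+n)p_n$, and so

$$
\frac{p_{n+1}}{p_n}\le\frac{9n^2+9n+3}{9(n+1)^2}\le\frac{2n+1}{2n+3}.
$$

By induction $p_n\le1/(2n+1)$, which is the corresponding moment of the uniform distribution on $[-1,1]$.

Each of the four integrals is a series in the $p_n$ with nonnegative coefficients. We therefore obtain upper bounds $\tilde C$ by taking $w$ to be uniform. With $X=(3+2\cos k)/5$, integration over $w$ gives

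$$
\tilde C_1=\tfrac53\,\overline{\arcsin X},\qquad\tilde C_2=\tfrac56\Big(\overline{\arcsin X}-\overline{X\sqrt{1-X^2}}\Big),\qquad\tilde C_z=-\tfrac{10}3\,\overline{\cos k\,\sqrt{1-X^2}},
$$

together with the identity $2\tilde C_z+3\tilde C_h=10\tilde C_2$.

The substitution $c=\cos(k/2)$ reduces the square-root averages to two elementary integrals:

$$
U_0=\int_0^1\!\sqrt{6+4c^2}\,dc=\tfrac12\sqrt{10}+\tfrac32\,{\rm arsinh}\sqrt{\tfrac23}=2.6993\ldots,
$$

$$
U_2=\int_0^1\!c^2\sqrt{6+4c^2}\,dc=\frac{10\sqrt{10}-6U_0}{16}=0.9641\ldots
$$

In terms of these,

$$
\overline{X\sqrt{1-X^2}}=\frac{4(U_0+4U_2)}{25\pi}>0.3338,\qquad\tilde C_z=\frac{8(U_0-2U_2)}{3\pi}\in(0.654,\,0.655).
$$

For the remaining average, an integration by parts gives

$$
\overline{\arcsin X}=\arcsin\tfrac15+\frac8{\pi\sqrt{10}}\int_0^{\pi/2}\frac{\vartheta\cos\vartheta\,d\vartheta}{\sqrt{1-0.4\sin^2\vartheta}}.
$$

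On $[0,1]$ we have $(1-0.4z)^{-1/2}\le1+0.2z+0.091z^2$. The integral is therefore at most

$$
\Big(\frac\pi2-1\Big)+\frac{0.2}3\Big(\frac\pi2-\frac23\Big)+\frac{0.091}5\Big(\frac\pi2-\frac8{15}\Big)<0.65,
$$

and $\overline{\arcsin X}<0.725$. It follows that $\tilde C_1<1.209$, $\tilde C_2<0.326$ and $\tilde C_h<0.651$. Thus

$$
P\le2.19,\qquad Q\le2.19.\tag{20}
$$

### D. Proof of Theorem 2

Let $\boldsymbol\Sigma_x$ be the total spin of the five neighbors of $x$, with $\boldsymbol\Sigma_x^2=s(s+1)$. The moments of $\nu$ of orders 0, 1 and 2 are $\frac14$, $\epsilon/3$ and the site average of $\langle\boldsymbol\Sigma_x^2\rangle/75$.

Since $\mathbf S_x\cdot\boldsymbol\Sigma_x\ge-\frac12(s+1)$, the mean value of $s$ is at least $10\epsilon-1$. By convexity, the mean of $\boldsymbol\Sigma_x^2$ is at least $10\epsilon(10\epsilon-1)$.

Subtracting Eq. (19) from $\int(1+\gamma)^2d\nu$ leaves the weight $4\nu(\{1\})$. With Eq. (20),

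$$
\tfrac43m^2\ge\frac14+\frac{2\epsilon}3+\frac{10\epsilon(10\epsilon-1)}{75}-2.19\sqrt{\frac\epsilon6}.\tag{21}
$$

For $\epsilon\ge\frac14$ the derivative of the right side is at least $\frac23+\frac8{15}-0.9>0$. At $\epsilon=\frac14$ the right side exceeds $0.0196$. Hence $m^2\ge0.0147$. ∎

A unique gapped ground state has exponentially decaying correlations [19]. Theorem 2 therefore excludes the gapped spin liquid at this coupling.

## VI. Conclusion

We have shown that the order predicted for LaCuO₂.₅ in Ref. [4] does not depend on the condensation of singlets or on the averaging of the constraint. With the constraint imposed on every rung, the same bond-operator Hamiltonian is Néel ordered for $\frac15\le J'/J\le1$. At $J'=J/4$, Eq. (3) guarantees a ground-state moment of at least 0.14, compared with the classical value of $\frac12$, and order up to $T=0.011J$.

With all higher-order terms restored, we have proved ground-state order at $J'=J$, with a moment of at least 0.12. The gapped phase of the complete model must therefore end at or before this coupling.

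We have not proved order for the complete Hamiltonian at $J'=J/4$, and we give no lower bound on the critical coupling. For those questions the best evidence is still numerical [6]. The obstacle to the first is the interladder term $\boldsymbol\ell\cdot\mathbf n'-\mathbf n\cdot\boldsymbol\ell'$, which spoils the mirror symmetry across interladder bonds unless $J'=J$. The multiscale method of Ref. [12] does without this symmetry near a uniform point, but it has not been made quantitative. Closing the remaining gap along these lines would need an explicit infrared bound in the presence of that term, together with sharper control of the local correlations, such as the method of Ref. [11] provides.

## References

1. E. Dagotto and T. M. Rice, Science **271**, 618 (1996).
2. Z. Hiroi and M. Takano, Nature **377**, 41 (1995).
3. S. Matsumoto *et al.*, Phys. Rev. B **53**, R11942 (1996).
4. B. Normand and T. M. Rice, Phys. Rev. B **54**, 7180 (1996); cond-mat/9603054.
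5. S. Sachdev and R. N. Bhatt, Phys. Rev. B **41**, 9323 (1990); S. Gopalan, T. M. Rice and M. Sigrist, Phys. Rev. B **49**, 8901 (1994).
6. M. Troyer, M. E. Zhitomirsky and K. Ueda, Phys. Rev. B **55**, R6117 (1997).
7. V. N. Kotov, O. Sushkov, Zheng Weihong and J. Oitmaa, Phys. Rev. Lett. **80**, 5790 (1998); D. G. Joshi and M. Vojta, arXiv:1411.7033.
8. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
9. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
10. I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988).
11. N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.
12. A. Mishra and A. Senthilkumar, arXiv:2612.23527.
13. E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
14. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
15. *NIST Digital Library of Mathematical Functions*, Eq. 15.8.8.
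16. P. W. Kasteleyn, Physica **27**, 1209 (1961).
17. R. L. Frank and E. H. Lieb, Phys. Rev. Lett. **107**, 066801 (2011).
18. J. M. Borwein, D. Nuyens, A. Straub and J. Wan, Ramanujan J. **26**, 109 (2011). In their notation $9^np_n=W_3(2n)$.
19. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).
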